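\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\A{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\D{{\mathcal D}}
\def\M{{\mathcal M}}
\def\K{{\mathcal K}}
\def\cS{{\mathcal S}}
\def\cL{{\mathcal L}}
\def\bs{\setminus}
\def\CH{\textup{CH}}
\def\cl{\textup{cl}}
\def\MHS{\textup{MHS}}
\def\DM{\textup{DM}}
\def\eff{\textup{eff}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\IM}{im}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
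\numberwithin{equation}{section}

\begin{document}

\title[Beilinson's Hodge Conjecture and Mixed Motives]{Beilinson's Hodge Conjecture and the Category of Mixed Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $U/\CC$ be a smooth connected quasi-projective variety. Beilinson's Hodge conjecture, that every Hodge class on $U$ comes from a higher Chow cycle, is known to be false. We prove that its restriction to the first positive degree in which $U$ has cohomology is equivalent to the existence of the motivic $t$-structure with fully faithful Hodge realization. It is enough to test it on rational affine varieties. We then show that this restricted conjecture implies the conjecture of de Jeu and Lewis at the generic point, in all bidegrees, and that the $t$-structure alone implies Suslin's conjecture on Lawson homology.
\end{abstract}

\maketitle

\tableofcontents

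\section{Introduction}\label{S1}

Let $U/\CC$ be a smooth connected quasi-projective variety, and write $\Gamma(H)=\hom_{\MHS}(\QQ(0),H)$ for a mixed Hodge structure $H$. Bloch's higher Chow groups carry a cycle class map
\[
\cl_{r,m}:\CH^r(U,m;\QQ)\to\Gamma\big(H^{2r-m}(U,\QQ(r))\big),
\]
whose surjectivity was proposed by Beilinson \cite{Be1} as an extension of the Hodge conjecture. Jannsen disproved it for $m=1$ \cite[Cor.~9.11]{Ja1}, and de Jeu and Lewis did so for all $r>m>0$ \cite[Thm.~5.1]{dJL}. The latter conjectured that surjectivity is restored at the generic point \cite[Conj.~1.2]{dJL}. We keep their label (S3) for that statement, and set a second amendment beside it:

\smallskip\noindent
(S0) $\cl_{r,m}$ is surjective whenever $H^j(U,\QQ)=0$ for $0<j<2r-m$;

\smallskip\noindent
(S3) $\CH^r(\Spec(\CC(X)),m;\QQ)\to\Gamma\big(H^{2r-m}(\CC(X),\QQ(r))\big)$ is surjective for every smooth projective $X/\CC$.

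\smallskip
Each is understood for all $r,m\ge0$. We compare them with two basic conjectures on mixed motives. Let $\D$ be Voevodsky's category of geometric motives over $\CC$ with rational coefficients. Let $\D^{\le0}$ and $\D^{\ge0}$ consist of the motives whose Betti realization has no cohomology in positive, respectively negative, degrees.

\smallskip\noindent
(T) $(\D^{\le0},\D^{\ge0})$ is a $t$-structure on $\D$;

\smallskip\noindent
(F) the Hodge realization is fully faithful on $\M:=\D^{\le0}\cap\D^{\ge0}$.

\smallskip
Statement (T) is the existence of the motivic $t$-structure, whose heart $\M$ is the abelian category of mixed motives \cite[Ch.~21]{An}, \cite[1.2]{Be2}. Statement (F) is the Hodge conjecture for mixed motives; Nori's version of it is \cite[Conj.~7.1.1]{Ar}.

\smallskip
The paper treats three questions.

\smallskip\noindent
$\bullet$ The first is the strength of (S0). It asserts only that certain cycles exist on smooth varieties, and yet it is equivalent to (T) and (F) together.

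\begin{theorem}\label{TA}
The following are equivalent:

{\rm(i)} statement {\rm(S0)} holds;

{\rm(ii)} statement {\rm(S0)} holds for smooth affine rational varieties;

{\rm(iii)} statements {\rm(T)} and {\rm(F)} hold.
\end{theorem}

In particular (S0) implies the Beilinson-Soul\'e vanishing conjecture over $\CC$ and the conservativity conjecture, as well as the Hodge conjecture (Corollary~\ref{conseq}). The geometric input is the following unconditional theorem, proved in Section~\ref{S3}. Here $h(U)$ is the cohomological motive of $U$.

\begin{theorem}\label{TR}
For every $F$ in $\D^{\ge0}$ there are a smooth affine rational variety $U$, integers $r,i>0$, and a morphism $h(U)(r)[i]\to F$, such that $H^j(U,\QQ)=0$ for $0<j<i$ and the induced map $H^i(U,\QQ(r))\to H^0(F)$ is an isomorphism.
\end{theorem}

\noindent
$\bullet$ The second is whether (S3) follows from the expected properties of mixed motives. Under (T) and (F), a Hodge class in degree $i$ is a morphism $\QQ(0)\to h^i(U)(r)$ in $\M$. The obstructions to representing it by a cycle lie in the groups $\Ext^p(\QQ(0),h^{i-p+1}(U)(r))$ with $p\ge2$. In Section~\ref{S5} we prove a vanishing theorem for function fields (Theorem~\ref{vanish}) which removes all of them.

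\begin{theorem}\label{TB}
Assume {\rm(T)}. Then every $U$ has a dense open subset $U'$ with a morphism $\bigoplus_q h^q(U)[-q]\to h(U')$ that induces the restriction map on cohomology. If {\rm(F)} holds as well, then so does {\rm(S3)}. Hence {\rm(S0)} implies {\rm(S3)}.
\end{theorem}

\noindent
$\bullet$ The third is what the same vanishing theorem gives without (F). In Section~\ref{S6} we deduce Suslin's conjecture from it, with integral coefficients.

\begin{theorem}\label{TC}
Assume {\rm(T)}. For $X/\CC$ smooth and projective of dimension $d$, and $0\le p\le d$, the map $L_pH_k(X)\to H_k(X,\ZZ)$ from Lawson homology is bijective for $k\ge d+p$ and injective for $k=d+p-1$.
\end{theorem}

This contains the Friedlander-Mazur conjecture that $L_pH_k(X)=0$ for $k>2d$. We also obtain from (T) a conjecture of Voevodsky on the dimension filtration of effective motives (Corollary~\ref{voev}).

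\smallskip
Theorems~\ref{TB} and~\ref{TC} are implications between open conjectures. We do not prove (S0) or (S3), each of which implies the Hodge conjecture, and we do not know whether (S3) implies (S0).

\smallskip
The closest earlier results are these. For $m=1$, Kang and Lewis \cite{KL} derived (S3) from a conjectural statement of Jannsen on Abel-Jacobi kernels \cite{Ja2}. For $r=m=2$, both \cite{dJL} and \cite{Ch} identify (S3) with the injectivity of a regulator. Chatzistamatiou \cite{Ch} also proved that $\cl_{2,2}$ is surjective for rational varieties, which gives Theorem~\ref{TA}(ii) in degree $2$. Hanamura \cite{Ha} constructed the motivic $t$-structure from the standard conjectures, Murre's conjectures and a generalized Beilinson-Soul\'e conjecture; in Theorem~\ref{TA} no vanishing of cycle groups is assumed. Beilinson \cite{Be2} showed that (T) and Suslin's conjecture each imply the standard conjectures. Theorem~\ref{TC} shows that the first of his hypotheses implies the second.

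\section{Notation}\label{S2}

(i) A variety is a reduced separated scheme of finite type over $\CC$. Throughout, $X$ is smooth, connected and projective, and $U$ is smooth, connected and quasi-projective. Cohomology has rational coefficients unless others are shown.

\smallskip
(ii) The category $\D$ is a rigid, idempotent complete tensor triangulated category, generated as a thick subcategory by the twists of motives of smooth projective varieties \cite{V1}. Its unit is $\QQ$. Every variety $V$ has a motive $M(V)$ in $\D$, and these satisfy descent for closed covers and abstract blow-ups \cite[\S4.1]{V1}. We put $h(V)=M(V)^\vee$. We write $\tilde h(V)$ for the reduced motive of a pointed variety, and $h(V,V')$ for the motive of a closed pair. One has
\begin{gather*}
\Hom(\QQ,h(U)(r)[i])=\CH^r(U,2r-i;\QQ),\\
M(X)=h(X)(d)[2d]\qquad(d=\dim X).
\end{gather*}

(iii) For $F$ in $\D$, we write $H^j(F)$ for the $j$-th cohomology of its Hodge realization \cite{Hu}. This is a covariant tensor functor with $H^j(h(U))=H^j(U)$. It gives a map
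\[
\cl_F:\Hom(\QQ,F)\to\Gamma(H^0(F)),
\]
which is $\cl_{r,m}$ for $F=h(U)(r)[2r-m]$. We put $\D^{\ge n}=\D^{\ge0}[-n]$.

\smallskip
(iv) If a finite group $G$ acts on $F$ and $\chi:G\to\{\pm1\}$ is a character, then $F^\chi$ is the summand on which $G$ acts by $\chi$.

\smallskip
(v) An affine bundle is a torsor under a vector bundle. It induces an isomorphism on motives. Every smooth variety is the base of an affine bundle with affine total space (Jouanolou and Thomason, see \cite[\S4]{We}).

\section{Smooth models}\label{S3}

The goal of this section is Theorem~\ref{TR}. If singular varieties are allowed, one has the following statement, whose proof we postpone to Section~\ref{S7}.

\begin{prop}\label{sing}
For every $F$ in $\D$ there are a pointed affine variety $V$ and integers $a,b$ such that $\tilde h(V)\simeq(F\oplus F[-1])(-a)[-b]$.
\end{prop}

Embed $V$ in $\A^N$ with $N>\dim V$. Take a log resolution of $(\A^N,V)$ that is an isomorphism outside $V$, and then an affine bundle over it with affine total space $Z$. The preimage of $V$ in $Z$ is a normal crossing divisor $D=D_1\cup\dots\cup D_n$ with smooth components. By descent,
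\begin{equation}\label{pair}
h(Z,D)\simeq h(\A^N,V)\simeq(F\oplus F[-1])(-a)[-e],\qquad e=b+1.
\end{equation}

We pass from this pair to a single smooth variety in two steps. The first turns relative cohomology into an eigenspace for a finite group. The second turns an eigenspace into reduced cohomology. Related hypersurfaces serve as models of $\PP^1$-suspensions in \cite{ADO}; the group actions are what remove the unwanted cohomology here.

Let $G=(\ZZ/2)^n$, with generators $\iota_1,\dots,\iota_n$, and let $\chi$ be the character with $\chi(\iota_k)=-1$ for all $k$.

\begin{lemma}\label{conic}
Suppose that $H^j(Z,D)=0$ for $j<e$. Then there are a smooth equidimensional affine $G$-variety $Y$ and a morphism
\[
\theta:h(Y)^\chi\to h(Z,D)(-n)[-n]
\]
such that $H^j(Y)^\chi=0$ for $j<e+n$, and $H^{e+n}(\theta)$ is bijective.
\end{lemma}

\begin{proof}
Let $s_k$ be the canonical section of the line bundle $L_k={\mathcal O}(D_k)$, and put
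\[
Y=\big\{(x,(u_k,v_k,y_k)_{k})\ \big|\ x\in Z,\ u_k,v_k\in\A^1,\ y_k\in L_{k,x},\ u_kv_ky_k=s_k(x)\big\}.
\]
Let $\iota_k$ exchange $u_k$ and $v_k$. The projection $\pi:Y\to Z$ is affine. Near a point $x$ of $Z$, the $s_k$ that vanish at $x$ are part of a system of coordinates and the others are units. Hence $Y$ is smooth and affine, of pure dimension $\dim Z+2n$.

Put $Y_D=\pi^{-1}(D)$. Consider an intersection of some of the $\pi^{-1}(D_l)$, with $\pi^{-1}(D_k)$ among them. On it, $(u_k,v_k)\mapsto(tu_k,tv_k)$ is an $\A^1$-homotopy from the identity to a map whose image is fixed by $\iota_k$. So $\iota_k$ acts trivially on the motive of this intersection, and the $\chi$-part of that motive is zero. By Mayer-Vietoris $h(Y_D)^\chi=0$, and therefore $h(Y,Y_D)^\chi\simeq h(Y)^\chi$. The $Z$-morphism
\[
\sigma:Z\times\Gm^n\to Y,\qquad(u_k,v_k,y_k)=(\lambda_k,\lambda_k^{-1},s_k(x)),
\]
now defines $\theta$ as the composite
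\[
h(Y)^\chi\simeq h(Y,Y_D)^\chi\xrightarrow{\sigma^*}h(Z,D)\otimes h(\Gm^n)\to h(Z,D)(-n)[-n],
\]
where the last arrow is the projection to the top summand of $h(\Gm^n)$.

The remaining assertions are topological. Let $\jmath:Z\bs D\to Z$ and $\jmath':Y\bs Y_D\to Y$ be the inclusions. The complex $\K=(R\pi_*\jmath'_!\QQ)^\chi$ on $Z(\CC)$ has hypercohomology $H^*(Y,Y_D)^\chi$. Let $\Omega$ be a small polydisc about a point of $D_k$, in coordinates as above. Then $\pi^{-1}(\Omega)$ is the product of the star-shaped set $\{|u_kv_ky_k|<\epsilon\}$ with a space on which $\iota_k$ acts trivially. So $H^*(\pi^{-1}(\Omega))^\chi=0$. The homotopies used above also give $H^*(\pi^{-1}(\Omega\cap D))^\chi=0$. Hence the stalks of $\K$ along $D$ vanish.

Over $Z\bs D$, the coordinates $u_k,v_k$ identify $Y$ with $(Z\bs D)\times\Gm^{2n}$. It follows that
\[
{\mathcal H}^q(\K)=\jmath_!\QQ\otimes H^q(\Gm^{2n})^\chi .
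\]
The space $H^q(\Gm^{2n})^\chi$ is zero for $q<n$. For $q=n$ it is spanned by $\bigwedge_kd\log(u_k/v_k)$, which $\sigma$ pulls back to $2^n\bigwedge_kd\log\lambda_k$. Thus the map $\K\to\jmath_!\QQ[-n]$ that underlies $\theta$ is an isomorphism on the lowest cohomology sheaf. Since $H^j(Z,\jmath_!\QQ)=0$ for $j<e$, the hypercohomology spectral sequence gives both assertions.
\end{proof}

Next choose an equivariant closed embedding of $Y$ in a linear representation $A$ of $G$, of codimension $c\ge1$. Adding trivial representations makes $c$ as large as we wish. Let $B$ be a finite-dimensional $G$-stable space of polynomials on $A$ that generates the ideal of $Y$, and put
\[
W=\{(x,g,z)\in A\times B\times\A^1\mid g(x)=z^2-1\}.
\]
We let $\gamma\in G$ act on $W$ by $(x,g,z)\mapsto(\gamma x,\,g\circ\gamma^{-1},\,\chi(\gamma)z)$.

\begin{lemma}\label{sign}
The variety $W$ is smooth and connected, and
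\[
h(W)^G\simeq\QQ\oplus h(Y)^\chi(-c)[-2c].
\]
\end{lemma}

\begin{proof}
If $z\ne0$, the equation has non-zero derivative with respect to $z$. If $z=0$, then $g(x)=-1$, so its derivative along $B$ is non-zero. Hence $W$ is smooth, of pure dimension $\dim A+\dim B$. The part of $W$ over $Y$ is
\[
W_Y=Y\times B\times\{\pm1\},
\]
which is smooth of codimension $c$. Its complement is an affine bundle over $(A\bs Y)\times\A^1$, through $(x,g,z)\mapsto(x,z)$. In particular $W$ is connected.

The involution $\tau:z\mapsto-z$ commutes with $G$. As $W/\tau=A\times B$, the $\tau$-invariant part of $h(W)$ is $\QQ$. The involution acts trivially on $h(W\bs W_Y)\simeq h(A\bs Y)$. So the Gysin map is a $G$-equivariant isomorphism
\[
h(W_Y)^{\tau=-1}(-c)[-2c]\xrightarrow{\sim}h(W)^{\tau=-1}.
\]
Finally $h(W_Y)^{\tau=-1}$ is $h(Y)$ with the action of $G$ twisted by $\chi$. Now take invariants.
\end{proof}

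\begin{proof}[Proof of Theorem~\ref{TR}]
Let $F$ be in $\D^{\ge0}$. By \eqref{pair}, $H^j(Z,D)=0$ for $j<e$, and the projection to $F(-a)[-e]$ is an isomorphism on $H^e$. Put
\[
i=e+n+2c,\qquad r=a+n+c,
\]
with $c$ so large that both are positive. By Lemmas~\ref{conic} and~\ref{sign}, $h(W)^G$ has no cohomology in degrees $0<j<i$, and there is a morphism $h(W)^G(r)[i]\to F$ that is an isomorphism on $H^0$.

We make the action free by the usual approximation to the Borel construction. Choose $l$ with $2l-1>i$. The affine quadric $Q=\{\sum_{k=1}^l\alpha_k\beta_k=1\}$ is an affine bundle over $\A^l\bs\{0\}$, and $-1$ acts freely on it. So $G$ acts freely on $Q^n$, and
\[
U=(W\times Q^n)/G
\]
is smooth, connected and affine. By averaging, $\QQ$ is an equivariant summand of $h(Q^n)$, and its complement lies in $\D^{\ge2l-1}$. Hence $h(U)=(h(W)\otimes h(Q^n))^G$ is the sum of $h(W)^G$ and an object of $\D^{\ge2l-1}$. This gives the required vanishing and the required morphism.

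A dense open subset of $W\times Q^n$ is an equivariant affine bundle over an open subset of the faithful linear representation $A\times\A^1\times\A^{ln}$. After shrinking, $G$ acts freely on the base and the bundle descends to the quotient. That quotient is open in a toric variety because $G$ is abelian. So $U$ is rational.
\end{proof}

\section{The first non-vanishing degree}\label{S4}

In this section we prove Theorem~\ref{TA}. The implication (i) $\Rightarrow$ (ii) is trivial.

Assume (iii), and let $U$, $r$, $m$ be as in (S0). Put $i=2r-m$. The case $i\le0$ is trivial. For $i>0$ the motive $F=\tilde h(U)(r)[i]$ lies in $\D^{\ge0}$, so $\tau_{\le0}F$ lies in $\M$ and
\[
\Hom(\QQ,F)=\Hom(\QQ,\tau_{\le0}F)=\Gamma(H^0(F)).
\]
This proves (i).

{\it For the rest of the section we assume} (ii). We first obtain injectivity from surjectivity, by a triangulated form of the argument behind Jannsen's counterexample \cite[\S9]{Ja1}.

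\begin{prop}\label{hom}
For $A$ in $\D^{\le0}$ and $B$ in $\D^{\ge0}$, the map
\[
\Hom(A,B)\to\hom_{\MHS}\big(H^0(A),H^0(B)\big)
\]
is bijective. A morphism in $\D$ that induces an isomorphism on $H^*$ is an isomorphism.
\end{prop}

\begin{proof}
Let $F$ be in $\D^{\ge0}$, and choose $U$, $r$, $i$ as in Theorem~\ref{TR}. A non-zero class in $\Gamma(H^0(F))$ corresponds to one in $\Gamma(H^i(U,\QQ(r)))$. Then $m=2r-i\ge0$, since $H^i(U)$ has weights at least $i$. By (ii) the class comes from a morphism $\QQ\to h(U)(r)[i]$. Composing with the morphism to $F$, we see that $\cl_F$ is surjective.

Now let $\xi:\QQ\to F$ satisfy $\cl_F(\xi)=0$, and form a distinguished triangle
\[
F'\xrightarrow{\eta}\QQ\xrightarrow{\xi}F\to F'[1].
\]
Then $F'$ is in $\D^{\ge0}$ and $H^0(\eta)$ is an isomorphism. As $\cl_{F'}$ is surjective, there is $\zeta:\QQ\to F'$ with $H^0(\eta\zeta)=1$. The endomorphisms of the unit are the rational numbers, so $\eta\zeta=1$ and $\xi=\xi\eta\zeta=0$.

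Thus $\cl_F$ is bijective on $\D^{\ge0}$, and the first assertion is the case $F=A^\vee\otimes B$. If $H^*(A)=0$, it gives $\Hom(A,A)=0$, so $A=0$. Apply this to a cone for the second assertion.
\end{proof}

\begin{prop}\label{CK}
For every $X$ there is a decomposition $h(X)\simeq\bigoplus_jP_j[-j]$ with all $P_j$ in $\M$.
\end{prop}

\begin{proof}
Let $d=\dim X$, and let $L$ be the class of a hyperplane section. Suppose that for some $0\le n\le d$ we have
\[
h(X)\simeq\bigoplus_{j<n}P_j[-j]\oplus R[-n],\qquad P_j\in\M,\quad R\in\D^{\ge0}.
\]
This holds for $n=0$. Consider the composite
\[
\lambda:R\to h(X)[n]\xrightarrow{L^{d-n}}h(X)(d-n)[2d-n]=(h(X)[n])^\vee(-n)\to R^\vee(-n).
\]
By hard Lefschetz, $H^0(\lambda)$ is an isomorphism. Since $R^\vee(-n)$ lies in $\D^{\le0}$, Proposition~\ref{hom} gives a unique $\mu:R^\vee(-n)\to R$ with $H^0(\mu)=H^0(\lambda)^{-1}$. By uniqueness $\mu\lambda\mu=\mu$, so $\mu\lambda$ is an idempotent of $R$. It is the identity on $H^0(R)$. It is zero on $H^j(R)$ for $j>0$, because it factors through $R^\vee(-n)$. So its image $P_n$ lies in $\M$ and its kernel lies in $\D^{\ge1}$. This gives the decomposition for $n+1$.

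We arrive at $h(X)\simeq\bigoplus_{j\le d}P_j[-j]\oplus R'$ with $R'$ in $\D^{\ge d+1}$. The maps $L^{d-j}$ induce a morphism
\[
\bigoplus_{j<d}P_j(j-d)[j-2d]\to R'.
\]
It is an isomorphism by hard Lefschetz and Proposition~\ref{hom}.
\end{proof}

The last step is a standard way of building a $t$-structure; compare \cite{Le}, \cite{Ha}.

\begin{proof}[End of the proof of Theorem~\ref{TA}]
Proposition~\ref{hom} gives (F), and also $\Hom(\D^{\le0},\D^{\ge1})=0$. It remains to place every $F$ in a distinguished triangle
\begin{equation}\label{trunc}
A\to F\to B\to A[1],\qquad A\in\D^{\le0},\quad B\in\D^{\ge1}.
\end{equation}

Let $\cS$ be the class of objects $S$ of $\M$ such that $H^0(S)$ is a simple Hodge structure. Each $H^j(X)$ is semisimple, and its idempotents lift to $P_j$ by (F). So by Proposition~\ref{CK}, each $h(X)(r)$ is a sum of shifts of objects of $\cS$. Hence every object of $\D$ is a summand of an iterated extension of such shifts.

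Suppose first that $F$ is itself an iterated extension of $S_1[p_1],\dots,S_k[p_k]$, listed from the subobject to the quotient. If $p_l<p_{l+1}$, the extension of these two adjacent terms is classified by an element of
\[
\Hom\big(S_{l+1},S_l[p_l+1-p_{l+1}]\big).
\]
By Proposition~\ref{hom} this element is zero or an isomorphism. By the octahedral axiom, the two terms can accordingly be exchanged or deleted. After finitely many steps we have $p_1\ge p_2\ge\cdots$. Separating the terms with $p_l\ge0$ from the others gives \eqref{trunc}.

In \eqref{trunc} we have $\Hom(A,B)=\Hom(A,B[-1])=0$. So an idempotent of $F$ extends uniquely to an endomorphism of the triangle, which is again idempotent. Splitting it gives \eqref{trunc} for the summands of $F$. This proves (T).
\end{proof}

\begin{cor}\label{conseq}
Suppose that {\rm(S0)} holds for smooth affine rational varieties. Then:

{\rm(i)} the Hodge conjecture holds;

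{\rm(ii)} the Betti realization is conservative on $\D$;

{\rm(iii)} $\CH^r(U,m;\QQ)=0$ for all $U$ and all $m\ge2r>0$;

{\rm(iv)} the regulator $\CH^r(\Spec(\CC),2r-1;\QQ)\to\CC/\QQ(r)$ is injective for $r>0$.
\end{cor}

\begin{proof}
A Hodge class on $X$ is a morphism $\QQ\to P_{2r}(r)$ by (F), and $P_{2r}(r)$ is a summand of $h(X)(r)[2r]$. This gives (i). Part (ii) is in Proposition~\ref{hom}, and (iii) is that proposition with $A=\QQ$ and $B=h(U)(r)[2r-m]$. For (iv), an extension of $\QQ$ by $\QQ(r)$ in $\M$ splits if its Hodge realization does, again by (F).
\end{proof}

\section{The generic point}\label{S5}

{\it In this section and the next we assume} (T). Write $h^q(U)\in\M$ for the cohomology objects of $h(U)$, and $\Ext^p(A,B)=\Hom_\D(A,B[p])$. We use the following consequences of (T), due to Beilinson \cite[1.3--1.5]{Be2}. The functor $H^0$ is exact and faithful on $\M$, and objects of $\M$ have finite length. For $Y$ smooth and projective, $h(Y)\simeq\bigoplus_jh^j(Y)[-j]$ and each $h^j(Y)$ is semisimple. By exactness and faithfulness, the Lefschetz theorems hold in $\M$.

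For a function field $K=\CC(X)$ and $N$ in $\M$ we put
\[
\Ext^p(N,h^q(K))=\varinjlim_U\Ext^p(N,h^q(U)),
\]
where $U$ runs over the dense affine open subsets of $X$. Groups such as $\Hom(N,\tau_{<q}h(K)[n])$ are defined in the same way.

\begin{defn}
For $b\in\ZZ$, let $\M_b$ be the Serre subcategory of $\M$ generated by the $h^j(Y)(-s)$ with $Y$ smooth and projective, $s\in\ZZ$, and $j+s\le b$.
\end{defn}

Note that $\M_b(-1)=\M_{b+1}$. Part (iv) of the next lemma is the dimension bound used in \cite[1.7]{Be2}, applied over $K$.

\begin{lemma}\label{basic}
{\rm(i)} A simple object of $\M_b$ is a summand of some $h(Y)(-s)[j]$, where $Y$ is smooth and projective of dimension $j$, and $j+s\le b$.

{\rm(ii)} $h^q(U)$ lies in $\M_q$, and for its simple subquotients one can take $s\ge0$ in {\rm(i)}.

{\rm(iii)} If $U'\subset U$ is dense and open, then the kernel of $h^q(U)\to h^q(U')$ lies in $\M_{q-1}$.

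{\rm(iv)} $\Hom(N,h(K)[n])=0$ for $N$ in $\M_b$ and $n>b$.
\end{lemma}

\begin{proof}
(i) By semisimplicity the object is a summand of some $h^j(Y)(-s)$ with $j+s\le b$ and $Y$ connected. Let $d=\dim Y$. If $j>d$, hard Lefschetz replaces $(j,s)$ by $(2d-j,s+j-d)$. This lowers $j+s$ and raises $s$. If $j<d$, weak Lefschetz replaces $Y$ by a linear section of dimension $j$.

(ii) Choose a smooth projective compactification of $U$ whose boundary has normal crossings and smooth components. By the Gysin triangles, $h(U)$ is an iterated extension of motives $h(Y)(-s)[-s]$, where $Y$ is an intersection of $s\ge0$ boundary components. So every simple subquotient of $h^q(U)$ occurs in some $h^{q-s}(Y)(-s)$.

(iii) Stratify $U\bs U'$ by smooth varieties $Z$, of codimensions $c\ge1$. The fibre of $h(U)\to h(U')$ is an iterated extension of the $h(Z)(-c)[-2c]$. By (ii), $h^{q-2c}(Z)(-c)$ lies in $\M_{q-c}$.

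(iv) We may take $N$ simple, and then replace it by $h(Y)(-s)[j]$ as in (i). Put $w=j+s\le b$. By duality the group in question is
\[
\varinjlim_U\Hom\big(\QQ,h(Y\times U)(w)[n+j]\big)=\CH^w(Y_K,2w-n-j;\QQ).
\]
It is zero if either index is negative. Otherwise it is a subquotient of the group of codimension $w$ cycles on a $K$-variety of dimension $2w-n<w$, so it is again zero.
\end{proof}

Our main point is that the bound in (iv) holds for each cohomology object separately.

\begin{theorem}\label{vanish}
For every function field $K$ and every $N$ in $\M_b$,
\[
\Ext^p(N,h^q(K))=0\qquad\text{if }p+q>b.
\]
\end{theorem}

\begin{proof}
We use induction on $q$, for all $K$, $N$ and $b$ at once. There is nothing to prove for $q<0$. The inductive hypothesis gives
\begin{equation}\label{low}
\Hom(N,\tau_{<q}h(K)[n])=0\qquad(N\in\M_b,\ n>b).
\end{equation}
Together with Lemma~\ref{basic}(iv), this gives the same vanishing for $\tau_{\ge q}h(K)$. So if $p+q>b$, the right-hand term vanishes in the exact sequence
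\[
\Hom(N,\tau_{>q}h(K)[p+q-1])\to\Ext^p(N,h^q(K))\to\Hom(N,\tau_{\ge q}h(K)[p+q]).
\]
The left-hand term vanishes if $p\le1$, by the axioms of a $t$-structure. It also vanishes if $K$ has transcendence degree at most $q$, because an affine variety has no cohomology above its dimension. The theorem therefore holds in these two cases. In particular, for every $K$,
\begin{align}
\Hom(N',h^q(K))&=0\qquad(N'\in\M_{q-1}),\label{p0}\\
\Ext^1(N',h^q(K))&=0\qquad(N'\in\M_q).\label{p1}
\end{align}

Now let $K$ have transcendence degree greater than $q$, and let $p+q>b$. Take $\xi\in\Ext^p(N,h^q(U))$, where $U$ is affine with function field $K$. There is a smooth connected closed subvariety $Z\subset U$ of dimension $q$ such that $H^q(U)\to H^q(Z)$ is injective. For $q=0$ take a point. For $q>0$ take a general linear section, and use the Lefschetz theorem for smooth quasi-projective varieties \cite[II.1.2]{GM}.

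The theorem is already known for $\CC(Z)$. So there is a dense open $Z'\subset Z$ such that the restriction
\[
\rho:h^q(U)\to h^q(Z')
\]
satisfies $\rho_*\xi=0$. We claim that, for $U'\subset U$ small enough, the restriction $h^q(U)\to h^q(U')$ factors through $\rho$.

By the choice of $Z$ and Lemma~\ref{basic}(iii), $\ker(\rho)$ lies in $\M_{q-1}$. By \eqref{p0} it maps to zero in some $h^q(U')$, so the restriction factors through $\IM(\rho)$. The obstruction to extending the resulting map from $\IM(\rho)$ to $h^q(Z')$ lies in $\Ext^1(\coker(\rho),h^q(U'))$. By Lemma~\ref{basic}(ii), $\coker(\rho)$ lies in $\M_q$. So by \eqref{p1} the obstruction vanishes after shrinking $U'$. This proves the claim, and hence $\xi$ maps to zero in $\Ext^p(N,h^q(U'))$.
\end{proof}

\begin{rem}
Statements \eqref{p0} and \eqref{p1} say that $h^q(K)$ is an injective ind-object of $\M_q$ with no non-zero subobject in $\M_{q-1}$.
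\end{rem}

\begin{proof}[Proof of Theorem~\ref{TB}]
The obstruction to lifting the restriction $h^q(U)[-q]\to h^q(U')[-q]$ to $\tau_{\le q}h(U')$ lies in
\[
\Hom\big(h^q(U),\tau_{<q}h(U')[q+1]\big).
\]
Since $h^q(U)$ is in $\M_q$, it vanishes for small $U'$ by \eqref{low}. Only finitely many $q$ occur, so we obtain the first assertion.

Assume (F) too, and put $q=2r-m$. An element of $\Gamma(H^q(\CC(X),\QQ(r)))$ comes from a morphism of mixed Hodge structures $\QQ(0)\to H^q(U,\QQ(r))$, for some dense open $U\subset X$. By (F) this is the realization of a morphism $\QQ\to h^q(U)(r)$. Composing with the lift just constructed gives an element of
\[
\Hom(\QQ,h(U')(r)[q])=\CH^r(U',m;\QQ)
\]
with the required class. This proves (S3). The last assertion now follows from Theorem~\ref{TA}.
\end{proof}

By \cite[Thm.~1.1]{dJL}, the case $r=m$ of (S3) is equivalent to its integral form. We deduce

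\begin{cor}
If {\rm(S0)} holds, then for all $X$ and $m$ the map
\[
d\log_m:K^M_m(\CC(X))\to H^m(\CC(X),\ZZ(m))\cap F^mH^m(\CC(X),\CC)
\]
is surjective.
\end{cor}

Symbols are pulled back from $\Gm^m$. With rational coefficients, the torus can be replaced by any smooth variety.

\begin{cor}
Assume {\rm(S0)}, and let $V$ be smooth and quasi-projective. Then every morphism of mixed Hodge structures $H^q(V)\to H^q(\CC(X))$ is induced by a finite correspondence, with rational coefficients, from a dense open subset of $X$ to $V$.
\end{cor}

\begin{proof}
By (F) and Theorem~\ref{TB}, the given map is induced by a composite $\tau_{\le q}h(V)\to h^q(V)[-q]\to h(U)$, with $U\subset X$ dense and open. The obstruction to extending it to $h(V)$ lies in $\Hom(\tau_{>q}h(V),h(U)[1])$. It vanishes in the limit over $U$, because $\Hom(h^j(V),h(K)[j+1])=0$ for all $j$ by Lemma~\ref{basic}. Dualizing gives a morphism $M(U)\to M(V)$. The limit of the groups $\Hom(M(U),M(V))$ is the zeroth homology of the Suslin complex of $V$ at $\Spec(K)$ \cite[\S3.2]{V1}, which is generated by finite correspondences.
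\end{proof}

\section{Lawson homology}\label{S6}

We continue to assume (T). Let $\DM$ be the stable $\infty$-category of all motives over $\CC$ with rational coefficients, whose compact objects form $\D$. Let $\DM^{\eff}$ be the localizing subcategory generated by the $M(Y)$ with $Y$ smooth and projective. Let $\DM_{\le d}$ be generated by those with $\dim Y\le d$. The inclusion of $\DM^{\eff}$ has a right adjoint $f_0$, which preserves colimits.

We regard $h(K)$ and its truncations as objects of $\DM$, by taking colimits over $U$. Theorem~\ref{vanish} shows that $f_0$ acts on twists of $h(K)$ by truncation.

\begin{prop}\label{slice}
For every $r\in\ZZ$ we have $f_0(h(K)(r))=\tau_{\le r}h(K)(r)$, and this motive lies in $\DM_{\le r}$.
\end{prop}

\begin{proof}
Let $q\le r$. By Lemma~\ref{basic}, a simple subquotient of $h^q(U)(r)$ is a summand of
\[
h(Y)(r-s)[j]=M(Y)(r-s-j)[-j],
\]
where $\dim Y=j$, $s\ge0$ and $r-s-j\ge0$. Up to a shift, this is a summand of the motive of $Y\times\PP^{r-s-j}$, which has dimension at most $r$. So $\tau_{\le r}h(K)(r)$ lies in $\DM_{\le r}$.

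Next let $Y$ be smooth and projective, of any dimension $d$. By hard Lefschetz all $h^j(Y)$ lie in $\M_d$. So $M(Y)(-r)=h(Y)(d-r)[2d]$ is a sum of shifts of objects $N$ of $\M_r$. For $q>r$, the groups $\Ext^p(N,h^q(K))$ vanish for $p\ge0$ by Theorem~\ref{vanish}, and for $p<0$ by (T). Hence $f_0(\tau_{>r}h(K)(r))=0$.
\end{proof}

To return from function fields to varieties we use the coniveau filtration \cite{De}. It presents $h(U)(r)$ as a finite iterated extension of the motives
\begin{equation}\label{coniveau}
\bigoplus_{x\in U^{(c)}}h(\CC(x))(r-c)[-2c],\qquad c\ge0,
\end{equation}
where $U^{(c)}$ is the set of points of codimension $c$. A first consequence is a conjecture of Voevodsky, which is discussed in \cite{Ay}.

\begin{cor}\label{voev}
Under {\rm(T)}, the internal Hom functor $\underline{\Hom}(\QQ(1),-)$ of $\DM^{\eff}$ maps $\DM_{\le d}$ into $\DM_{\le d-1}$.
\end{cor}

\begin{proof}
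The functor is $A\mapsto f_0(A(-1))$, and it preserves colimits. If $\dim Y=j\le d$, it sends $M(Y)$ to $f_0(h(Y)(j-1))[2j]$. This lies in $\DM_{\le j-1}$ by \eqref{coniveau} and Proposition~\ref{slice}.
\end{proof}

We now recall how Lawson homology is computed from motives; this part does not use (T). Let $\beta$ be the Betti realization, extended to $\DM$ by colimits. For $A$ in $\DM$ put
\[
\cL(A)=\colim_{[n]\in\Delta^{\rm op}}\ \colim_{\Delta^n_{\rm top}\to T(\CC)}R\Hom(M(T),A).
\]
The inner colimit runs over continuous maps from the topological $n$-simplex to quasi-projective varieties $T$. Applying $\beta$ and restricting to the simplex defines a natural map $\cL(A)\to\beta(A)$. Both functors are exact and preserve colimits.

Friedlander and Walker show that applying these colimits to the weight $r$ cycle complexes of $X\times T$ yields the morphic cohomology $L^rH^*(X)$. They also show that a map of presheaves which is a quasi-isomorphism for smooth $T$ induces a quasi-isomorphism on the colimits \cite[\S\S2--3]{FW}; see also \cite{He}. With the duality theorem of \cite{FL} this gives, for $\dim X=d$ and $0\le r\le d$,
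\begin{equation}\label{morphic}
H^n\cL(h(X)(r))=L^rH^n(X)\otimes\QQ=L_{d-r}H_{2d-n}(X)\otimes\QQ,
\end{equation}
compatibly with the maps to $H^n(X)=H_{2d-n}(X)$.

For $r=d$ these maps are isomorphisms, by the Dold-Thom theorem. So $\cL\to\beta$ is an isomorphism on each $M(X)$, and hence on all of $\DM^{\eff}$. Every $M(T)$ is effective, so also $\cL(f_0A)=\cL(A)$. Therefore $\cL(A)\to\beta(A)$ is identified with $\beta(f_0A)\to\beta(A)$.

\begin{proof}[Proof of Theorem~\ref{TC}]
Let $C(A)$ be the cone of $\cL(A)\to\beta(A)$. By Proposition~\ref{slice},
\[
C(h(K)(r))=\beta(\tau_{>r}h(K)(r)),
\]
which has no cohomology in degrees $\le r$. So $C$ of the motive \eqref{coniveau} has no cohomology in degrees $\le r+c$. It follows that $H^nC(h(X)(r))=0$ for $n\le r$. By \eqref{morphic}, with $r=d-p$ and $n=2d-k$, this is the theorem with rational coefficients.

The passage to integral coefficients is known \cite[2.1]{Be2}. Let $C_\ZZ$ be the cone of the integral comparison map in weight $r$. Modulo a prime $l$, morphic cohomology agrees with motivic cohomology \cite{SV1}. So $H^n(C_\ZZ\otimes^L\ZZ/l)=0$ for $n\le r$, by the Beilinson-Lichtenbaum theorem \cite{SV2}, \cite{V2}. Hence $H^n(C_\ZZ)$ is torsion-free for $n\le r$. We have just shown that it is torsion, so it is zero.
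\end{proof}

\section{Appendix: Singular models}\label{S7}

It remains to prove Proposition~\ref{sing}. No conjecture is assumed here. We represent the motive by a complex of smooth affine varieties, and then build $V$ by attaching one cell for each term.

Let $\QQ[{\rm Sm}]$ be the category of finite formal sums of smooth connected varieties, whose morphisms are matrices of $\QQ$-linear combinations of morphisms of varieties. A bounded complex $C$ in $\QQ[{\rm Sm}]$ has a motive $M(C)$ in $\D$.

\begin{lemma}\label{complex}
For $F$ in $\D$ and $a\gg0$, there is a bounded complex $C$ in $\QQ[{\rm Sm}]$, with affine terms, such that $M(C)\simeq(F^\vee\oplus F^\vee[1])(a)$.
\end{lemma}

\begin{proof}
By a theorem of Morel, rational motives over $\CC$ can be defined without transfers \cite[Thm.~16.1.4, Cor.~16.2.14]{CD}. Consequently $\D$ is obtained from a Verdier quotient of $K^b(\QQ[{\rm Sm}])$ by inverting the Tate object and splitting idempotents \cite[\S5.3]{CD}. So for $a\gg0$ the motive $F^\vee(a)$ is the image of an idempotent $\varepsilon$ of an object of that Verdier quotient. The cone of $1-\varepsilon$ is represented by a bounded complex $C$, and has the required motive.

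To make the terms affine, let $I$ be the following finite category. Its objects index the connected summands $T_\alpha$ of the terms of $C$. Its arrows are the identities and the composites of the morphisms of varieties that occur in the differentials. Choose affine bundles $J_\alpha\to T_\alpha$ with $J_\alpha$ affine. Let $T'_\alpha$ be the fibre product over $T_\alpha$ of the $f^*J_{\alpha'}$, for all arrows $f:\alpha\to\alpha'$ of $I$. It is an affine bundle over $T_\alpha$. It is an affine variety, since it is affine over $J_\alpha$.

An arrow $g$ of $I$ lifts by $(x,(t_f)_f)\mapsto(g(x),(t_{fg})_f)$, and this makes $T'$ a functor on $I$. The relation $\partial^2=0$ already holds in the $\QQ$-linearization of $I$. So the $T'_\alpha$ form a complex, whose projection to $C$ is an isomorphism on motives.
\end{proof}

We regard such a complex $C$ as a bounded complex of projective presheaves of $\QQ$-vector spaces on smooth connected affine varieties. Let $\Delta^\bullet$ be the algebraic simplices. For a pointed affine variety $V$, let $S(V)$ be the pointed simplicial presheaf
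\[
T\mapsto\Hom(T\times\Delta^\bullet,V),
\]
and let $\widetilde C(V)$ be its complex of reduced rational chains. This complex maps to the reduced Suslin complex of $V$, which represents the reduced motive $\widetilde M(V)$. So a chain map $\phi:C\to\widetilde C(V)$ induces a morphism $M(C)\to\widetilde M(V)$. We call $\phi$ a {\it model} of $C$ if this is an isomorphism.

Let $f:A\to V$ be a morphism of pointed affine varieties. Choose a pointed closed embedding $\kappa:A\to\A^N$, and glue along the closed embeddings $(f,\kappa)$ and $\kappa$ to obtain a pointed affine variety
\[
V_f=(V\times\A^N)\sqcup_A\A^N.
\]
The simplicial presheaf $S(\A^N)$ is contractible, and $S(V\times\A^N)\simeq S(V)$. So the defining square of $V_f$ gives a map from the homotopy cofibre of $S(f)$ to $S(V_f)$. In particular it gives a morphism
\begin{equation}\label{cone}
\Cone\big(\widetilde C(A)\to\widetilde C(V)\big)\to\widetilde C(V_f)
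\end{equation}
in the derived category of presheaves. The same square of Suslin complexes identifies $\widetilde M(V_f)$ with the cone of $\widetilde M(f)$, by descent for closed covers. When $V$ is a point we write $\Sigma A$ for $V_f$. This singular suspension also appears in \cite[Constr.~3.2]{AS}.

\begin{lemma}\label{cells}
Let $C$ be a bounded complex in $\QQ[{\rm Sm}]$ with affine terms. Then some shift $C[b]$ has a model.
\end{lemma}

\begin{proof}
We use induction on the number of connected summands of the terms. For $C=0$ take a point. Otherwise, remove one summand $T$ of the leftmost term to write
\[
C=\Cone\big(\delta:\QQ[T][n]\to C_1\big).
\]
After a shift, we may assume that $C_1$ has a model $\phi:C_1\to\widetilde C(V)$. Then $\phi\delta$ defines a class $\gamma$ in $\widetilde H_n(S(V)(T),\QQ)$.

A morphism from a bounded complex of projectives in the derived category is represented by a chain map. So by \eqref{cone}, $\phi$ gives a model $C_1[k]\to\widetilde C(\Sigma^kV)$ for every $k\ge0$. Up to sign, the corresponding class is the image of the $k$-fold suspension of $\gamma$ under
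\[
\Sigma^k\big(S(V)(T)\big)\to S(\Sigma^kV)(T).
\]
By Serre's theorem, rational stable homotopy equals reduced rational homology. So for large $k$ a non-zero multiple of this class is spherical. Rescaling $\delta$ does not change $C$ up to isomorphism. We may therefore assume that $n\ge1$ and that $\gamma$ is spherical.

By simplicial approximation, there are a finite ordered simplicial complex $P$ that triangulates the $n$-sphere, with a base vertex $*$, and a pointed map $P\to S(V)(T)$ that sends the fundamental class to $\gamma$. Let $|P|$ be the union of the corresponding faces in the algebraic simplex on the vertices of $P$. The morphisms attached to the simplices agree on common faces. So they glue to a morphism $T\times|P|\to V$, which sends $T\times\{*\}$ to the base point. Embed $T$ in an affine space $\A^{N'}$, and put
\[
A=(T\times|P|)\sqcup_{T\times\{*\}}\A^{N'},
\]
with a base point in $\A^{N'}$. Our morphism extends to a pointed morphism $f:A\to V$ that is constant on $\A^{N'}$.

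The tautological map $P\to S(A)(T)$ and the fundamental cycle of $P$ define a chain map $\psi:\QQ[T][n]\to\widetilde C(A)$. By descent for closed covers and homotopy invariance, $\widetilde M(A)$ is the tensor product of $M(T)$ with the reduced chain complex of $P$. Hence $\psi$ is a model. The maps $f_*\psi$ and $\phi\delta$ both represent $\gamma$, so they are chain homotopic. A choice of homotopy, followed by \eqref{cone}, gives a morphism
\[
C=\Cone(\delta)\to\Cone\big(\widetilde C(A)\to\widetilde C(V)\big)\to\widetilde C(V_f).
\]
On motives it is part of a morphism of distinguished triangles whose other two components, induced by $\psi$ and $\phi$, are isomorphisms. So it is a model of $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sing}]
Lemmas~\ref{complex} and~\ref{cells} give a pointed affine variety $V$ with $\widetilde M(V)\simeq(F^\vee\oplus F^\vee[1])(a)[b]$. Now take duals.
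\end{proof}

\end{document}
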